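\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The presentation of the symplectic blob algebra]
{A short proof of the presentation of the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Martin and Parker gave a presentation of the symplectic blob
algebra $b_n$, assuming that its six parameters are invertible.
We give a short proof which is valid for all values of the parameters.
A word in the generators is determined up to commutation by its $n$
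restrictions to pairs of adjacent generators, and these restrictions
describe the $n$ vertical strips of its diagram.
\end{abstract}

\maketitle

\section{Introduction}

Several algebras arising from lattice models in statistical mechanics
have two descriptions, one by planar diagrams and one by generators and
relations. The first example is the Temperley--Lieb algebra \cite{TL}.
An interaction at one boundary of the lattice leads to the blob algebra
\cite{MS}. Interactions at both boundaries lead to the two-boundary
Temperley--Lieb algebra \cite{GN} and to the finite dimensional
\emph{symplectic blob algebra} $b_n$ \cite{MGP}. The diagrams give $b_n$
a cellular basis, while the relations tie it to the Hecke algebra of type
$\tilde C$ and underlie recent work on its graded representation theory
\cite{BDDMP}.

That the two descriptions of $b_n$ agree, when the parameters are
invertible, is a theorem of Green, Martin and Parker
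\cite[Theorem 3.4]{GMP}. They use the Cartier--Foata normal form to
classify the monomials that cannot be shortened from either end, study
how the lines of a diagram change direction, and characterise descent
sets diagrammatically. They then run an induction whose base cases rely
on the presentations of the Temperley--Lieb and blob algebras.

The proof given here needs none of these steps and no condition on the
parameters. Cut the diagram of a word in $E_0,\dots,E_n$ into $n$ vertical
strips. The $i$th strip depends only on the subword formed by the letters
$E_{i-1}$ and $E_i$, and we may assume that these two letters alternate.
Injectivity and surjectivity then become statements about alternating
words in two letters. The only result we quote is the one that defines
$b_n$ as an algebra with a diagram basis.

Several ingredients are borrowed. Letting lines end on the sides of the
frame, and reading the last two defining relations as the removal of two
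lines joining the sides, comes from de Gier and Nichols \cite[\S3]{GN}.
They also give a diagram basis of the two-boundary algebra
(\cite[Proposition 3.5]{GN}, as recalled in \cite[\S2.2]{BDDMP}), which we
do not assume. Fan and Green \cite{FG} count crossings with vertical lines
in type $\tilde A$, and factorisations of ordinary Temperley--Lieb diagrams
are read from the picture by Kauffman \cite[\S6]{K} and by Ernst, Hastings
and Salmon \cite{EHS}. Alternating words, and their encoding by numbers of
letters, are studied by Biagioli, Jouhet and Nadeau \cite{BJN}. In related
work, Al Harbat, Gonz\'alez and Plaza \cite{AGP} study a monomial basis of
the algebra defined by the presentation, and faithfulness of a diagram
calculus for the larger Temperley--Lieb algebra of type $\tilde C$ is
proved in \cite{E,BCF} by means of classifications of fully commutative
elements. Our contribution is the strip-by-strip argument for the whole
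theorem.

Sections \ref{s:blob} and \ref{s:pres} define the two algebras and state
the theorem. Section \ref{s:words} contains two lemmas on words,
Section \ref{s:map} compares words with diagrams, and
Section \ref{s:proof} concludes.

\section{The symplectic blob algebra}\label{s:blob}

We recall the definition from \cite[\S6]{MGP} and \cite[\S2]{GMP}.
Fix $n\ge1$, a field $k$, and arbitrary elements
$\delta,\dl,\dr,\kl,\kr,\kk$ of $k$.

Take a rectangle with vertices $1,\dots,n$ along the top and
$1',\dots,n'$ along the bottom. A \emph{pseudo-diagram} is a finite family
of disjoint lines in the rectangle, consisting of arcs that pair off the
vertices and possibly some loops. The lines carry finitely many left blobs
$L$ and right blobs $R$. It must be possible to deform them, without
crossings, so that all left blobs touch the left side and all right blobs
touch the right side at once. Pseudo-diagrams are taken up to isotopy, so
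one without loops is determined by its pairing of the vertices and the
sequence of blobs on each line. They are multiplied by stacking the first
factor above the second.

There are three kinds of straightening rule.
\begin{enumerate}
\item[(S1)] A loop carrying no blob, just $L$, just $R$, or just $LR$ is
replaced by the factor $\delta$, $\kl$, $\kr$ or $\kk$ respectively.
\item[(S2)] Consecutive blobs on a line are simplified by
\[
LL\mapsto\dl L,\qquad RR\mapsto\dr R,\qquad
LRL\mapsto\kk L,\qquad RLR\mapsto\kk R.
\]
\item[(S3)] (The topological relation.) Suppose that there are no loops,
and that there are lines from $a$ to $b$ and from $c'$ to $d'$, with $a<b$
and $c<d$, each carrying just $LR$. They are replaced by a line from $a$
to $c'$ carrying $L$, a line from $b$ to $d'$ carrying $R$, and the
factor $\kk$.
\end{enumerate}

\begin{defn}
Let $B_n$ be the set of pseudo-diagrams to which no rule applies. The
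\emph{symplectic blob algebra} $b_n$ is the $k$-algebra spanned by the
pseudo-diagrams, modulo (S1)--(S3). It has basis $B_n$ \cite[\S6.5]{MGP}.
\end{defn}

Cutting the lines of a pseudo-diagram at all the blobs divides them into
\emph{pieces}. A piece is \emph{returning} if it is a loop without blobs,
or has both ends at left blobs, or has both ends at right blobs. (The two
ends may be at the same blob.) A piece is a \emph{bridge} if it joins a
left blob to a right blob.

\begin{lem}\label{l:basis}
\leavevmode
\begin{enumerate}
\item[(i)] An element of $B_n$ has no loops and no returning pieces.
\item[(ii)] A pseudo-diagram with no returning piece and at most one
bridge lies in $B_n$.
\end{enumerate}
\end{lem}

\begin{proof}
One of (S1), (S2) applies to any loop and to any returning piece. Each
configuration to which a rule applies contains a returning piece or two
bridges.
\end{proof}

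\section{The presentation}\label{s:pres}

A \emph{word} is a word in the letters $E_0,\dots,E_n$. The letters $E_i$
and $E_j$ are \emph{neighbours} if $|i-j|=1$. Let $I=E_1E_3\cdots$ and
$J=E_0E_2\cdots$ be the products of all the letters of odd and of even
index respectively.

\begin{defn}
Let $P_n$ be the $k$-algebra generated by $E_0,\dots,E_n$ subject to
\begin{gather}
E_iE_j=E_jE_i\quad(|i-j|>1),\label{r:comm}\\
E_0^2=\dl E_0,\qquad E_i^2=\delta E_i\quad(0<i<n),\qquad
E_n^2=\dr E_n,\label{r:square}\\
E_iE_jE_i=\lambda_jE_i\quad(0<i<n,\ |i-j|=1),\label{r:three}\\
IJI=\kk I,\qquad JIJ=\kk J,\label{r:IJ}
\end{gather}
where $\lambda_0=\kl$, $\lambda_n=\kr$, and $\lambda_j=1$ for $0<j<n$.
\end{defn}

\begin{rem}
These are the relations of \cite[Definition 3.2]{GMP}. For $n=1$ the family
\eqref{r:three} is empty, and that definition has to be read in the same
way: its relations involving $\kl$ and $\kr$ hold in $b_1$ only if
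$\kl=\kr=\kk$, in which case they repeat \eqref{r:IJ}.
\end{rem}

For $0<i<n$, let $e_i$ be the diagram without blobs that joins $i$ to
$i+1$, $i'$ to $(i+1)'$, and every other $j$ to $j'$. Let $e_0$ be the
identity diagram with $L$ on its first line, and $e_n$ the identity diagram
with $R$ on its last line. These two are called $e$ and $f$ in \cite{GMP}.

\begin{thm}\label{t:main}
For all values of $\delta,\dl,\dr,\kl,\kr,\kk$, the assignment
$E_i\mapsto e_i$ $(0\le i\le n)$ defines an algebra isomorphism
$\phi\colon P_n\to b_n$.
\end{thm}

For a word $w=E_{i_1}\cdots E_{i_l}$, let $D_w$ be the pseudo-diagram
obtained by stacking $e_{i_1},\dots,e_{i_l}$ without straightening.

We check here that $\phi$ is well defined. For the $e_i$, each of
\eqref{r:comm}--\eqref{r:three} is an isotopy or a single use of (S1) or
(S2). If $n$ is even, then $D_{IJI}$ is $D_I$ with an extra loop carrying
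$LR$, and (S3) turns $D_{JIJ}$ into $\kk D_J$. If $n$ is odd, then
$D_{IJI}$ is $D_I$ with $RLR$ in place of $R$, and $D_{JIJ}$ is $D_J$ with
$LRL$ in place of $L$. So \eqref{r:IJ} holds too. Thus $\phi$ is a
homomorphism, and $\phi(w)$ is the image of $D_w$ in $b_n$.

\section{Preparatory lemmas on words}\label{s:words}

Write $u\equiv v$ if the words $u$ and $v$ are related by the commutations
\eqref{r:comm}. For $1\le i\le n$, let $w|_i$ be the word obtained from $w$
by deleting all letters other than $E_{i-1}$ and $E_i$. Commutations do not
change these restrictions. Part (i) of the next lemma is a case of the
projection lemma for partially commutative monoids \cite{CP}.

\begin{lem}\label{l:proj}
\leavevmode
\begin{enumerate}
\item[(i)] If $u|_i=v|_i$ for all $i$, then $u\equiv v$.
\item[(ii)] For $1\le i\le n$ let $w_i$ be a word in $E_{i-1}$ and $E_i$.
If $E_i$ occurs equally often in $w_i$ and $w_{i+1}$ for $0<i<n$, then
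there is a word $w$ with $w|_i=w_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each letter occurs equally often in $u$ and $v$. Let $u=su'$, with $s$
a letter. No neighbour of $s$ precedes the first $s$ in $v$, so
$v\equiv sv'$ for some $v'$. The words $u'$ and $v'$ have the same
restrictions, and we finish by induction on length.

(ii) Start with $w_1$. For $i=2,\dots,n$ in turn, insert letters $E_i$
among the letters $E_{i-1}$ in the pattern given by $w_i$.
\end{proof}

\begin{defn}
A word $w$ is \emph{alternating} if no $w|_i$ has two equal adjacent
letters. It is \emph{reduced} if it is alternating and there are no words
$u,v$ with $w\equiv uIJIv$ or $w\equiv uJIJv$.
\end{defn}

The following argument is a standard one; compare
\cite[Lemmas 5.3 and 5.4]{GMP}.

\begin{lem}\label{l:span}
The reduced words span $P_n$.
\end{lem}

\begin{proof}
It suffices to show that a word $w$ which is not reduced equals, in $P_n$,
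a scalar multiple of a shorter word. If $w$ is alternating, this follows
from \eqref{r:IJ}.

Otherwise $w$ has a factor $sxs$, where $s$ is a letter and the word $x$
omits both $s$ and some neighbour of $s$. Choose a shortest such factor.
If $x$ contains no neighbour of $s$, then $sxs\equiv ssx$ and
\eqref{r:square} applies. If $x$ contains a neighbour $t$ of $s$, then $s$
has two neighbours, so $s\ne E_0,E_n$. Moreover $t$ occurs only once in
$x$, since two successive occurrences would have no $s$ between them and
would give a shorter factor of the same kind. Hence
$sxs=sytzs\equiv y(sts)z$ for some words $y,z$, and \eqref{r:three}
applies.
\end{proof}

\section{The map $w\mapsto D_w$}\label{s:map}

Take the rectangle to be $[0,n]\times[0,1]$, with $i$ and $i'$ at abscissa
$i-\frac12$. Let $\ell_j$ be the vertical line at abscissa $j$, so that
$\ell_0$ and $\ell_n$ are the sides. \emph{Strip $i$} is the region between
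$\ell_{i-1}$ and $\ell_i$.

To make a \emph{drawing} of a pseudo-diagram, pull every blob to its side,
cut the line there, and separate the two cut ends slightly along the side.
The pieces become disjoint curves, which we take to meet the $\ell_j$
transversally in finitely many \emph{points}. The pseudo-diagram is
recovered by joining the points on each side in consecutive pairs, through
blobs. The $\ell_j$ cut the pieces into \emph{segments}, each lying in one
strip.

A drawing is \emph{taut} if no segment is a loop or has both ends on the
same $\ell_j$. A piece which enters a strip must then cross it or stop at a
vertex. Therefore:
\begin{enumerate}
\item[(T)] In a taut drawing no piece is returning. A piece meets $\ell_j$
once if $j$ lies weakly between the abscissae of its ends, and otherwise
not at all.
\end{enumerate}

The diagrams $e_0,\dots,e_n$ can all be drawn in the same way. For $e_j$,
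choose an upper and a lower point on $\ell_j$. In each strip bordering
$\ell_j$, join the top vertex to the upper point and the lower point to the
bottom vertex. In every other strip draw a vertical segment.

Stacking these gives the \emph{standard drawing} of $D_w$; see
Figure \ref{f:ex}. Each occurrence $s$ of $E_j$ in $w$ \emph{owns} an upper
point $s^+$ and a lower point $s^-$ on $\ell_j$. In strip $i$, letters
other than $E_{i-1}$ and $E_i$ only prolong a segment. So if
$w|_i=s_1\cdots s_r$, then the segments in strip $i$, listed by their ends
from top to bottom, are
\begin{equation}\label{e:strip}
(i,\,s_1^+),\quad (s_1^-,\,s_2^+),\quad\dots,\quad
(s_{r-1}^-,\,s_r^+),\quad (s_r^-,\,i'),
\end{equation}
or just $(i,i')$ if $r=0$. In particular, \emph{the standard drawing of an
alternating word is taut}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=0.55]
\draw[gray] (0,0)--(3,0) (0,6)--(3,6);
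\foreach \x in {0,1,2,3}
  {\draw[dashed] (\x,0) node[below]{$\ell_{\x}$} -- (\x,6);}
\foreach \x in {1,2,3}
  {\node[above] at (\x-0.5,6) {$\x$};
   \node[below] at (\x-0.5,0) {$\x'$};}
\foreach \x/\y in {1/5,0/4,2/3,1/2,3/1}
  {\draw[line width=4pt,gray!50] (\x,\y-0.25)--(\x,\y+0.25);}
\draw[thick] (0.5,6)--(1,5.25)--(1.5,6)
  (0.5,0)--(1,1.75)--(1.5,0)
  (0,4.25)--(1,4.75)--(2,3.25)--(2.5,6)
  (0,3.75)--(1,2.25)--(2,2.75)--(3,1.25)
  (3,0.75)--(2.5,0);
\end{tikzpicture}
\caption{The standard drawing for $n=3$ and $w=E_1E_0E_2E_1E_3$, whose
restrictions are $E_1E_0E_1$, $E_1E_2E_1$ and $E_2E_3$. Each grey bar marks
the two points owned by a letter. There are five pieces, one of them a
bridge.}\label{f:ex}
\end{figure}

\begin{lem}\label{l:inj}
If $u$ and $v$ are alternating and $D_u=D_v$, then $u\equiv v$.
\end{lem}

\begin{proof}
Let $w$ be alternating. The pseudo-diagram $D_w$ determines its pieces and
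the abscissae of their ends, a left blob having abscissa $0$ and a right
blob abscissa $n$. By (T) it determines the number of points on $\ell_j$ in
the standard drawing, which is twice the number of letters $E_j$ in $w$.
So it determines the length of each $w|_i$. By \eqref{e:strip} and (T), a
nonempty $w|_i$ begins with $E_{i-1}$ if the piece starting at vertex $i$
ends to the left of that vertex, and with $E_i$ otherwise. An alternating
word in two letters is determined by its length and its first letter. Hence
$u|_i=v|_i$ for all $i$, and Lemma \ref{l:proj}(i) applies.
\end{proof}

\begin{lem}\label{l:red}
If $w$ is reduced, then $D_w\in B_n$.
\end{lem}

\begin{proof}
By (T) and Lemma \ref{l:basis}(ii), it is enough to show that the standard
drawing has at most one bridge. Suppose not, and consider the two highest
bridges. The region between them contains no vertex, so a piece in it would
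be returning or a bridge. There is therefore no such piece. It follows that
in each strip the two bridges use two consecutive segments
$(s_{t-1}^-,s_t^+)$ and $(s_t^-,s_{t+1}^+)$ of \eqref{e:strip}, where $t$
depends on the strip.

Mark the letters of $w$ that own a point of either bridge. The marked
letters of $w|_i$ are exactly the three consecutive letters
$s_{t-1}s_ts_{t+1}$, and these include both $E_{i-1}$ and $E_i$. Split $w$
into three subwords $u,c,v$ as follows. The marked letters form $c$. An
unmarked $E_j$ goes into $u$ if it precedes the marked letters $E_j$, and
into $v$ otherwise. Then $w|_i=u|_i\,c|_i\,v|_i$ for every $i$, so
$w\equiv ucv$ by Lemma \ref{l:proj}(i).

Each $c|_i$ is $E_{i-1}E_iE_{i-1}$ or $E_iE_{i-1}E_i$. So the
multiplicities of $E_0,E_1,E_2,\dots$ in $c$ are $1,2,1,\dots$ or
$2,1,2,\dots$, and $c$ has the same restrictions as $IJI$ or $JIJ$
respectively. By Lemma \ref{l:proj}(i) again, $w\equiv uIJIv$ or
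$w\equiv uJIJv$, a contradiction.
\end{proof}

\begin{lem}\label{l:surj}
Every $D\in B_n$ equals $D_w$ for some word $w$.
\end{lem}

\begin{proof}
Choose a drawing of $D$ with as few points as possible. By
Lemma \ref{l:basis}(i), no segment is a loop, or has both ends on $\ell_0$,
or has both ends on $\ell_n$. If a segment had both ends on some other
$\ell_j$, we could push an innermost such segment across $\ell_j$ and lose
two points. So the drawing is taut.

Consider strip $i$ of any taut drawing, with $p$ points on $\ell_{i-1}$ and
$q$ on $\ell_i$. Every segment not ending at $i$ or $i'$ crosses the strip.
If a segment joins $i$ to $i'$, this forces $p=q=0$. Otherwise $i$ is
joined to the highest point of $\ell_{i-1}$ or of $\ell_i$, the vertex $i'$
is joined to the lowest point of $\ell_{i-1}$ or of $\ell_i$, and the
remaining points are joined across the strip in order. The connections are
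thus determined by $p$, $q$ and the directions, left or right, taken at $i$
and $i'$. Also $p-q$ is $2$, $-2$ or $0$, according as these directions are
both left, both right or different.

In our drawing $\ell_0$ has an even number of points, and hence so has
every $\ell_j$; call this number $2m_j$. By the values of $p-q$ just found,
there is an alternating word $w_i$ with $m_{i-1}$ letters $E_{i-1}$ and
$m_i$ letters $E_i$ whose first and last letters record the directions at
$i$ and $i'$, with $E_{i-1}$ for left and $E_i$ for right. (It is empty if
a segment joins $i$ to $i'$.) Lemma \ref{l:proj}(ii) gives a word $w$ with
$w|_i=w_i$ for all $i$. By \eqref{e:strip}, its standard drawing is taut
and has the same numbers of points and the same directions as our drawing
of $D$. The two drawings therefore have the same connections in every
strip, and $D_w=D$.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

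\begin{proof}[Proof of Theorem \ref{t:main}]
Choose one word from each $\equiv$-class of reduced words. The chosen words
span $P_n$ by Lemma \ref{l:span}. By Lemmas \ref{l:red} and \ref{l:inj},
$\phi$ sends them to distinct elements of the basis $B_n$, so $\phi$ is
injective. By Lemma \ref{l:surj} the image of $\phi$ contains $B_n$, so
$\phi$ is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} S. Al Harbat, C. Gonz\'alez and D. Plaza,
\emph{Type $\tilde C$ Temperley--Lieb algebra quotients and Catalan
combinatorics}, arXiv:1904.08351.

\bibitem{BCF} R. Biagioli, G. Calussi and G. Fatabbi,
\emph{Heaps reduction, decorated diagrams, and the affine Temperley--Lieb
algebra of type $C$}, arXiv:2203.08530.

\bibitem{BJN} R. Biagioli, F. Jouhet and P. Nadeau,
\emph{Fully commutative elements in finite and affine Coxeter groups},
arXiv:1402.2166.

\bibitem{BDDMP} C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and
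L. Poulain d'Andecy, \emph{The orientifold Temperley--Lieb algebra},
arXiv:2601.04012.

\bibitem{CP} R. Cori and D. Perrin,
\emph{Automates et commutations partielles},
RAIRO Inform. Th\'eor. \textbf{19} (1985), 21--32.

\bibitem{E} D. C. Ernst,
\emph{Diagram calculus for a type affine $C$ Temperley--Lieb algebra, II},
arXiv:1101.4215.

\bibitem{EHS} D. C. Ernst, M. G. Hastings and S. K. Salmon,
\emph{Factorization of Temperley--Lieb diagrams}, arXiv:1509.01241.

\bibitem{FG} C. K. Fan and R. M. Green,
\emph{On the affine Temperley--Lieb algebras}, arXiv:q-alg/9706003.

\bibitem{GN} J. de Gier and A. Nichols,
\emph{The two-boundary Temperley--Lieb algebra},
J. Algebra \textbf{321} (2009), 1132--1167; arXiv:math/0703338.

\bibitem{GMP} R. M. Green, P. P. Martin and A. E. Parker,
\emph{A presentation for the symplectic blob algebra},
J. Algebra Appl. \textbf{11} (2012); arXiv:1808.04206.

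\bibitem{K} L. H. Kauffman, \emph{Knot diagrammatics}, arXiv:math/0410329.

\bibitem{MGP} P. P. Martin, R. M. Green and A. E. Parker,
\emph{Towers of recollement and bases for diagram algebras: planar diagrams
and a little beyond}, J. Algebra \textbf{316} (2007), 392--452.

\bibitem{MS} P. P. Martin and H. Saleur,
\emph{The blob algebra and the periodic Temperley--Lieb algebra},
Lett. Math. Phys. \textbf{30} (1994), 189--206.

\bibitem{TL} H. N. V. Temperley and E. H. Lieb,
\emph{Relations between the `percolation' and `colouring' problem and other
graph-theoretical problems associated with regular planar lattices: some
exact results for the `percolation' problem},
Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 251--280.

\end{thebibliography}

\end{document}
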